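\documentclass[11pt,oneside]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{problem*}{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wQ}{\widetilde{Q}}

\begin{document}

\title{On the Ces\`aro limit of spherical averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely presented group with a word metric, and ergodic actions of it, for which the Ces\`aro means of the spherical averages do not converge in norm. The action can be taken on two points: some subgroup of index two has no Ces\`aro density in the spheres, or in the balls. Thus the mean ergodic theorem proposed by Arnold and Krylov fails for general groups even after periodic effects have been averaged out. If finite presentation is not required, the group can be chosen amenable and made to defeat any given summation method.
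\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

A basic problem in the ergodic theory of non-commutative groups is to find averages that can take the place of the time averages of von Neumann and Birkhoff. In a finitely generated group the obvious candidates are the averages over the spheres and balls of a word metric.

By a \emph{marked group} we mean a group $G$ with a finite symmetric generating set containing the identity $e$. We write $|g|$ for word length, $B_G(n)$ for the ball of radius $n$ about $e$, and $\gamma_G(n)=|B_G(n)|$. Let $\beta_n^G$ and $\sigma_n^G$ be the uniform probability measures on the ball and on the sphere of radius $n$. If $G$ acts on a probability space preserving the measure, then a probability measure $\nu$ on $G$ acts on functions by
\[
\nu f(x)=\sum_{g\in G}\nu(g)f(g^{-1}x).
\]
We put $\|\nu-\nu'\|=\sum_g|\nu(g)-\nu'(g)|$, so that $\|\nu f-\nu'f\|_p\le\|\nu-\nu'\|\,\|f\|_p$ for $1\le p\le\infty$.

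In 1963 Arnold and Krylov \cite{AK} proved an equidistribution theorem for words in two rotations of the sphere. They asked whether this theorem, and the classical ergodic theorems, extend to arbitrary finitely generated groups; see also \cite[Problems 1963-6 and 1963-7]{Arnold}. In Nevo's survey \cite{Nevo} the question is called the ball averaging problem.

In its literal form it has long been known to have a negative answer, because of periodicity. If every free generator of a free group exchanges two points, then $\sigma_nf=(-1)^nf$ for the functions of mean zero. Further periodic examples, with subsequential limits that are not invariant, are discussed in \cite[\S10]{Nevo}. The usual remedy is to average over the radius as well, and the question that remains is:
\[
\textrm{Does }\ \frac1N\sum_{n=0}^{N-1}\sigma_n^Gf\ \textrm{ always converge in }L^2\,?
\]

The results so far have been positive. For free groups, ergodic theorems were proved by Guivarc'h \cite{Guivarch}, Grigorchuk \cite{Grig99}, Nevo and Stein \cite{NS} and Bufetov \cite{Bufetov}. After work of Fujiwara and Nevo \cite{FN}, Ces\`aro convergence was established for every word metric on every infinite hyperbolic group by Bufetov, Khristoforov and Klimenko \cite{BKK}; see also Pollicott and Sharp \cite{PS} and Bowen and Nevo \cite{BN}. The theorem of \cite{BKK} covers all groups with a Markov coding by geodesics. For groups of polynomial growth the ball averages themselves converge \cite{Tessera,Breuillard}. On the negative side, Fujiwara \cite{Fujiwara} recently gave counterexamples to Hardy--Littlewood maximal inequalities on solvable groups, but the failure of a maximal inequality does not prevent convergence in norm.

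We show that the answer to the question is no, even for finitely presented groups acting on finite sets. We know of no earlier example in which the Ces\`aro means diverge in norm.

\subsection{The amenable case}

Our examples act through a prescribed quotient $\Gamma$. Over some long ranges of radii their spheres hardly move in $\Gamma$ at all, and over others they spread evenly over a ball of $\Gamma$.

\begin{thm}\label{thm:amenable}
Let $\Gamma$ be a marked group, let $\eps>0$, and let $\varphi:\N\to\N$ be any function. There are a finitely generated amenable group $A$, a marking of $G=\Gamma\times\Gamma\times A$, and integers $n_1<n_2<\ldots$ with the following property. Let $\pi:G\to\Gamma$ be the projection to the second factor, and let $\nu_n$ be either $\sigma_n^G$ or $\beta_n^G$. Then for $n_k\le n\le\varphi(n_k)$,
\begin{align*}
\|\pi_*\nu_n-\delta_e\|&<\eps\qquad\textrm{if $k$ is odd,}\\
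\|\pi_*\nu_n-\beta_n^\Gamma\|&<\eps\qquad\textrm{if $k$ is even.}
\end{align*}
\end{thm}

Since $\varphi$ is arbitrary, no way of averaging over the radius works for all groups. By a \emph{summation method} we mean a sequence $(p_N)$ of probability measures on $\{0,1,2,\ldots\}$ such that $p_N(n)\to0$ for each $n$. The corresponding means of a sequence $(\nu_n)$ are $\bar\nu_N=\sum_np_N(n)\nu_n$.

\begin{cor}\label{cor:amenable}
For every summation method there are an amenable marked group $G$ and an epimorphism $\pi:G\to\Z$ such that the following hold, both for $\nu_n=\sigma_n^G$ and for $\nu_n=\beta_n^G$. Let $T$ be any invertible ergodic transformation of a probability space, and let $g\in G$ act as $T^{\pi(g)}$.
\begin{enumerate}
\item If $1\le p<\infty$ and $f\in L^p$ is not constant, then $\bar\nu_Nf$ does not converge in $L^p$.
\item If $|f|=1$ and $\int f=0$, then $\bar\nu_Nf$ diverges almost everywhere.
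\end{enumerate}
In particular, the means $\bar\nu_N(G_0)$ do not converge for the subgroup $G_0=\pi^{-1}(2\Z)$ of index two.
\end{cor}

\subsection{The finitely presented case}

The groups above involve infinitely many choices, one for each scale. Hyperbolic groups and groups of polynomial growth are finitely presented, and one might hope that a finite presentation leaves no room for such behavior. Our main result is that it does leave room.

\begin{thm}\label{thm:fp}
If $\varphi$ is computable, then theorem \ref{thm:amenable} holds with ``finitely presented'' in place of ``amenable''. In particular, $G$ is then finitely presented whenever $\Gamma$ is.
\end{thm}

\begin{cor}\label{cor:fp}
There is a finitely presented marked group for which the conclusions of corollary \ref{cor:amenable} hold simultaneously for the Ces\`aro, logarithmic and Abel means. They remain true when the radius is restricted to any arithmetic progression.
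\end{cor}

Two points about these statements deserve emphasis. First, what fails is the existence of a limit, and not only its invariance. Second, the generating set is part of the construction, and we do not claim that the other generating sets of $G$ behave badly.

\begin{problem*}
Is there a finitely generated group such that, for every word metric on it, the Ces\`aro means of the spherical averages diverge in norm in some action?
\end{problem*}

The proofs use two families of geodesics which have the same exponential growth rate but outnumber each other in turn. We first allow the changes of lead to occur at arbitrary scales, and then choose the scales computably, so that an embedding theorem produces an example with a finite description. This technique was used by Chazottes and Hochman \cite{CH} for Gibbs measures at low temperature. The embedding theorem that we need is due to Olshanskii \cite{Olshanskii}. A difficulty specific to groups is that any two words can be concatenated, and mixed words tend to outnumber both families. We use a product of two Baumslag--Solitar groups to keep the families apart.

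Section \ref{sec:construction} describes the group $G$. In section \ref{sec:analysis} we study its spheres and prove theorem \ref{thm:amenable}. Some complements are collected in section \ref{sec:remarks}, and theorem \ref{thm:fp} is proved in section \ref{sec:fp}.

\section{Construction of $G$}\label{sec:construction}

After replacing $\varphi(n)$ by $n+\max_{i\le n}\varphi(i)$, which preserves computability, we may assume that $\varphi$ is increasing and $\varphi(n)>n$. Unless another marking is specified, a direct product is marked by the Cartesian product of the generating sets. Its balls are then products of balls.

We say that marked groups $H_1,H_2$ are \emph{$\varphi$-alternating} if there are integers $n_1<n_2<\ldots$ such that
\[
\min_{n_k\le n\le\varphi(n_k)}\frac{\gamma_{H_1}(n)}{\gamma_{H_2}(n)}\to\infty
\]
as $k\to\infty$ through odd values, and the same holds through even values with $H_1$ and $H_2$ interchanged. Groups with incomparable growth were first found by Grigorchuk \cite{Grig84}. It is convenient to use the following later result.

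\begin{thm*}[Bartholdi and Erschler \cite{BE}]
Let $\eta=2.46\ldots$ be the positive root of $x^3-x^2-2x-4$. Suppose that $F:\mathbb{R}_+\to\mathbb{R}_+$ satisfies $F(2R)\le F(R)^2\le F(\eta R)$ for all large $R$. Then there are a marked group $H$ and a constant $C$ such that $\gamma_H(R)\le F(CR)$ and $F(R)\le\gamma_H(CR)$ for all large $R$.
\end{thm*}

\begin{lem}\label{lem:amenable-pair}
For every $\varphi$ there is a $\varphi$-alternating pair of amenable groups.
\end{lem}

\begin{proof}
For a piecewise constant function $\alpha:[1,\infty)\to\{0.8,\,0.9\}$, put
\[
u(R)=\exp\int_1^R\frac{\alpha(t)}{t}\,dt .
\]
Then $c^{0.8}u(R)\le u(cR)\le c^{0.9}u(R)$ for $c\ge1$. Since $\eta^{0.8}>2$, the theorem applies to $F=\exp u$. It gives a group $H_1$ such that $\log\gamma_{H_1}(n)$ is within constant factors of $u(n)$. Similarly there is a group $H_2$ with $\log\gamma_{H_2}(n)$ within constant factors of $n^{0.85}$. Both have subexponential growth, so they are amenable.

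We define $\alpha$ in steps. At an odd step $k$, let $\alpha=0.9$ until a new integer $n_k$ with $u(n_k)\ge n_k^{0.88}$ is reached, and keep this value until $\varphi(n_k)$. Then $u(n)\ge n^{0.88}$ on $[n_k,\varphi(n_k)]$. At an even step, use $\alpha=0.8$ in the same way to obtain $u(n)\le n^{0.82}$ on $[n_k,\varphi(n_k)]$. The resulting pair is $\varphi$-alternating.
\end{proof}

Now let $H_1,H_2$ be any marked groups. Put $K_i=\Gamma\times H_i$, let $S_i$ be its generating set, and let $\kappa=\max(|S_1|,|S_2|)$. Fix an integer $m>3^8\kappa$, to be specified later. Let $L=\Z[1/m]\rtimes\Z$ be the Baumslag--Solitar group $BS(1,m)$, with multiplication
\[
(x,h)(x',h')=(x+m^hx',\,h+h').
\]
It is solvable and finitely presented, and it is generated by $(1,0)$ and $t=(0,1)$. We call $h$ the \emph{height} of $(x,h)$. Let
\[
U=\{(d,1):d=0,1,\ldots,m-1\}.
\]
Then $U^{-1}$ consists of the elements $(-d/m,-1)$, and $U^n$ consists of the $m^n$ elements $(x,n)$ with $x\in\{0,\ldots,m^n-1\}$.

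Our group is
\[
G=L\times L\times K_1\times K_2 .
\]
Thus $G\cong\Gamma\times\Gamma\times A$ with $A=L\times L\times H_1\times H_2$, and $\pi$ is the projection to the copy of $\Gamma$ in $K_2$. Define
\begin{align*}
V_1&=U\times U\times S_1\times\{e\},\\
V_2&=U\times U^{-1}\times\{e\}\times S_2,
\end{align*}
let $\tau=(t,e,e,e)$, and mark $G$ by
\[
S=V_1\cup V_1^{-1}\cup V_2\cup V_2^{-1}\cup\{e,\tau,\tau^{-1}\}.
\]
This set generates $G$. Indeed, $V_1V_1^{-1}$ contains the generators of $K_1$ and the element $(1,0)$ of each copy of $L$, and $V_2V_2^{-1}$ contains the generators of $K_2$. The element $t$ of each copy of $L$ is obtained from $\tau$ and $(t,t,e,e)\in V_1$.

\section{Analysis of the averages}\label{sec:analysis}

The number of elements of $L$ that can be reached along a given sequence of heights is governed by the length of the interval of heights visited. A word over $S$ makes this interval as long as possible in both copies of $L$ only if all its letters come from a single one of the sets $V_1^{\pm1},V_2^{\pm1}$. We shall see that each deviation costs a factor of order $m$, and that the positions of the deviations do not make up for this loss.

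For $0\le r\le n$, let $E(n,r)\subseteq L$ be the set of products of $n$ letters from $U\cup U^{-1}\cup\{e\}$, of which exactly $r$ lie in $U$ and at most $r$ lie in $U^{-1}$. A count similar to the next one appears in \cite[\S3.2]{Fujiwara}.

\begin{lem}\label{lem:L}
With $j=n-r$ we have $|E(n,r)|\le(2j+1)^3m^r$.
\end{lem}

\begin{proof}
Let $(x,h)$ be such a product, and consider the heights of its partial products. This sequence has $r$ upward steps and at most $\min(r,j)$ downward steps. Hence its minimum $h_*$ lies in $[-j,0]$, all its terms lie in $[h_*,h_*+r]$, and $h\in[r-j,r]$.

A step from height $i$ to $i+1$ adds $dm^i$ to the first coordinate, and a step from $i+1$ to $i$ subtracts $dm^i$, where in each case $0\le d<m$. For a given $i$ there are at most $j$ steps of the second kind, and therefore at most $j+1$ of the first. Summing over $h_*\le i<h_*+r$, we find that $m^{-h_*}x$ is an integer and
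\[
-j(m^r-1)\le m^{-h_*}x\le(j+1)(m^r-1).
\]
So there are at most $(j+1)^2$ choices for $(h_*,h)$, and then at most $(2j+1)m^r$ choices for $x$.
\end{proof}

For $n\ge1$ let
\[
\Omega_n=V_1^n\cup V_1^{-n}\cup V_2^n\cup V_2^{-n}.
\]
The pair of heights takes the four different values $(\pm n,\pm n)$ on these four sets, so they are disjoint. A generator changes each height by at most $1$, so $\Omega_n$ is contained in the sphere of radius $n$. Also
\begin{equation}\label{eq:pure}
\begin{aligned}
V_1^n&=U^n\times U^n\times B_{K_1}(n)\times\{e\},\\
V_2^n&=U^n\times U^{-n}\times\{e\}\times B_{K_2}(n),
\end{aligned}
\end{equation}
and consequently $|\Omega_n|=2m^{2n}(\gamma_{K_1}(n)+\gamma_{K_2}(n))$. Put
\[
\omega=\sum_{j\ge1}\Big(\frac{3^8\kappa}{m}\Big)^j ,
\]
and note that $\omega\to0$ as $m\to\infty$.

\begin{lem}\label{lem:pure}
For every $n\ge1$ we have $|B_G(n)\setminus\Omega_n|\le\omega|\Omega_n|$.
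\end{lem}

\begin{proof}
Write $g\in B_G(n)$ as a product of exactly $n$ letters from $S$. For $i=1,2$, look at the $i$-th coordinates of these letters. Choose a sign $s_i$ so that at least as many of them lie in $U^{s_i}$ as in $U^{-s_i}$, and let $r_i$ be the number that lie in $U^{s_i}$. The $i$-th coordinate of $g$ then belongs to $E(n,r_i)$ if $s_i=1$, and to $E(n,r_i)^{-1}$ if $s_i=-1$.

Let $V$ be the one among $V_1^{\pm1},V_2^{\pm1}$ whose projection to $L\times L$ is $U^{s_1}\times U^{s_2}$, and let $j$ be the number of letters not in $V$. A letter in $V$ contributes to both $r_1$ and $r_2$, while any other letter contributes to at most one of them. Thus
\[
n-j\le r_1,r_2\le n\qquad\textrm{and}\qquad r_1+r_2\le2n-j .
\]

If $j=0$ then $g\in\Omega_n$. Now fix $V$ and $j\ge1$. There are at most $(j+1)^2$ possible pairs $(r_1,r_2)$. By lemma \ref{lem:L}, the projection of $g$ to $L\times L$ takes at most
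\[
(j+1)^2(2j+1)^6m^{2n-j}\le3^{8j}m^{2n-j}
\]
values. If $V=V_i^{\pm1}$, then the $K_i$-coordinate of $g$ takes at most $\gamma_{K_i}(n)$ values. The remaining coordinate is a product of at most $j$ generators, so it takes at most $\kappa^j$ values. Summing over $j\ge1$ and over the four choices of $V$ gives the bound $2m^{2n}(\gamma_{K_1}(n)+\gamma_{K_2}(n))\,\omega$.
\end{proof}

It follows that the image of a sphere in $\Gamma$ records which of $H_1,H_2$ has the larger ball.

\begin{prop}\label{prop:mixture}
Let $n\ge1$, let $\nu_n$ be $\sigma_n^G$ or $\beta_n^G$, and put
\[
\theta_n=\frac{\gamma_{H_1}(n)}{\gamma_{H_1}(n)+\gamma_{H_2}(n)}.
\]
Then
\[
\big\|\pi_*\nu_n-\theta_n\delta_e-(1-\theta_n)\beta_n^\Gamma\big\|\le2\omega .
\]
\end{prop}

\begin{proof}
The measure $\nu_n$ is uniform on a set $\Omega'$ with $\Omega_n\subseteq\Omega'\subseteq B_G(n)$. Its distance from the uniform measure on $\Omega_n$ is $2(1-|\Omega_n|/|\Omega'|)$, which is at most $2\omega$ by lemma \ref{lem:pure}.

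Since $\gamma_{K_i}=\gamma_\Gamma\gamma_{H_i}$, the set $V_1^n\cup V_1^{-n}$ makes up the fraction $\theta_n$ of $\Omega_n$, and $\pi$ is trivial on it. By \eqref{eq:pure}, $\pi$ sends the uniform measure on each of $V_2^{n}$ and $V_2^{-n}$ to $\beta_n^\Gamma$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:amenable}]
Take the pair $H_1,H_2$ of lemma \ref{lem:amenable-pair}, so that $A$ is amenable, and choose $m$ so that $\omega<\eps/4$. Uniformly for $n\in[n_k,\varphi(n_k)]$, the number $\theta_n$ tends to $1$ along odd $k$ and to $0$ along even $k$. After discarding a suitable even number of initial terms of $(n_k)$, the required inequalities follow from proposition \ref{prop:mixture}.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:amenable}]
By the definition of a summation method, we can choose $N(n)\to\infty$ and then $\varphi$ so that
\begin{equation}\label{eq:window}
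p_{N(n)}\big([n,\varphi(n)]\big)\to1\qquad\textrm{as }n\to\infty .
\end{equation}
Apply theorem \ref{thm:amenable} with this $\varphi$, with $\eps=1/4$, and with $\Gamma=\Z$ marked by $\{-1,0,1\}$. Write $\mu_k=\bar\nu_{N(n_k)}$. For odd $k$, the measure $\pi_*\mu_k$ is within $1/4+o(1)$ of the point mass at $0$. For even $k$, it is within $1/4+o(1)$ of a convex combination of the measures $\beta_n^\Z$ with $n\ge n_k$.

For (1) we may assume that $\int f=0$ and $\|f\|_p=1$. Then $\beta_n^\Z f\to0$ in $L^p$ by the mean ergodic theorem. Therefore
\[
\liminf_{k\ \mathrm{odd}}\|\mu_kf\|_p\ge\frac34,\qquad\limsup_{k\ \mathrm{even}}\|\mu_kf\|_p\le\frac14 .
\]
In case (2), Birkhoff's theorem gives the same inequalities for $|\mu_kf(x)|$ at almost every $x$. Finally, if $T$ exchanges two points and $f$ takes the values $\pm1$ on them, then $\bar\nu_Nf=(2\bar\nu_N(G_0)-1)f$. This proves the last assertion.
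\end{proof}

\section{Remarks}\label{sec:remarks}

The examples in this section can be made finitely presented by using theorem \ref{thm:fp}.

\subsection{Size of the oscillation}

Let $\Gamma$ be a finite group, marked by all its elements. Then $\ker\pi$ has finite index, and its proportion in the spheres and balls is alternately above $1-\eps$ and below $1/|\Gamma|+\eps$. So the lower and upper Ces\`aro densities of a subgroup of finite index can be as close as we like to $0$ and $1$.

For balls, the upper density of a proper subgroup $G_0$ is never equal to $1$. To see this, choose a generator $s\in S\setminus G_0$. For each $g\in B_G(n-1)$, one of $g$ and $gs$ lies outside $G_0$. Hence
\[
|B_G(n)\setminus G_0|\ge\frac{\gamma_G(n-1)}2\ge\frac{\gamma_G(n)}{2|S|}.
\]
Thus, for a fixed marking, the error $\eps$ in our theorems cannot be replaced by a quantity tending to zero.

\subsection{Mixing properties of the action}

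The actions in corollary \ref{cor:amenable} are not free, but this is easily remedied. Take $T$ mixing, and form the product with the Bernoulli action of $G$ on $[0,1]^G$. The result is essentially free and weakly mixing, and the averages still diverge for non-constant functions of the first coordinate.

Weak mixing cannot be improved to mixing. If $f$ has mean zero, then $\|\nu_nf\|_2^2$ is the average of the correlations $\langle f,\delta_{g^{-1}h}f\rangle$ over pairs $g,h$ in the support of $\nu_n$. In a mixing action this average tends to zero as soon as the size of the support tends to infinity.

\subsection{Compact homogeneous spaces}

Arnold and Krylov were concerned with dense orbits in connected homogeneous spaces. Let $T$ be an irrational rotation of $\mathbb{R}/\Z$, and let $f(x)=\exp(2\pi ix)$. Then $\beta_n^\Z f\to0$ uniformly, so the proof of corollary \ref{cor:amenable} shows that the means diverge at every point. We obtain an action by isometries in which every orbit is dense, and no orbit has a limiting distribution along the spheres, even in the Ces\`aro sense.

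This action has a large kernel, and our groups are built from rather exotic pieces.

\begin{problem*}
Do the Ces\`aro means of the spherical averages converge in norm for every word metric on a linear group? On a finitely presented solvable group?
\end{problem*}

\section{The finitely presented case}\label{sec:fp}

The arguments of section \ref{sec:analysis} apply to any $\varphi$-alternating pair, and $L$ is finitely presented. Theorem \ref{thm:fp} therefore reduces to the following statement.

\begin{prop}\label{prop:fp-pair}
For every computable $\varphi$ there is a $\varphi$-alternating pair of finitely presented groups.
\end{prop}

The groups of lemma \ref{lem:amenable-pair} are of no help here, and we work instead with groups of exponential growth. We construct a finitely presented group $Q$ and a central extension $\wQ$ of it by $\Z$. The ratio $\gamma_{\wQ}(n)/\gamma_Q(n)$ will be at most cubic in $n$ on some long intervals, and superpolynomial on others. The pair will then be $\wQ$ and $Q\times\Z^4$.

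\subsection{Distortion of cyclic subgroups}

We use the following theorem, which is also stated in the survey \cite[\S1.3]{OS}.

\begin{thm*}[Olshanskii \cite{Olshanskii}]
Let $\ell:\Z\to\{0,1,2,\ldots\}$ be a computable function such that
\begin{enumerate}
\item $\ell(i)=\ell(-i)$, and $\ell(i)=0$ if and only if $i=0$;
\item $\ell(i+j)\le\ell(i)+\ell(j)$;
\item for some $c>0$ and all integers $r\ge0$, at most $c^r$ integers $i$ satisfy $\ell(i)\le r$.
\end{enumerate}
Then there are a finitely presented marked group $P$, an element $a\in P$ and a constant $C\ge1$ such that $C^{-1}\ell(i)\le|a^i|_P\le C\ell(i)$ for all $i\in\Z$.
\end{thm*}

Recall that $\varphi$ is increasing and $\varphi(n)>n$. Starting from $w_1=1$, define
\[
M_k=2^{w_k^2},\qquad D_k=\varphi(M_k)+1,\qquad N_k=D_k^{\,k},\qquad w_{k+1}=\varphi(N_k)^2 .
\]
These sequences are computable, $w_k\ge k$, and $M_1<N_1<M_2<N_2<\ldots$.

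Consider a system of coins. There are coins of value $\pm1$ and weight $1$. For every $k$ there are also coins of value $\pm D_k,\pm D_k^2,\ldots,\pm D_k^k$, each of weight $w_k$. Let $\ell(i)$ be the least total weight of a finite sequence of coins whose values add up to $i$.

Conditions (1) and (2) are immediate. There are at most $4^w$ coins of any given weight $w$, and an integer $r\ge1$ has $2^{r-1}$ compositions. So at most $8^r/2$ sequences of coins have total weight exactly $r$, and (3) holds with $c=8$. Finally $\ell$ is computable, because $\ell(i)\le|i|$ and the finitely many sequences of weight at most $|i|$ can be listed.

Let $P$, $a$ and $C$ be given by the theorem. The element $a$ has infinite order. Let $X$ be the generating set of $P$, and put
\[
\Delta(r)=\max\{|i|:|a^i|_P\le r\}.
\]

\begin{lem}\label{lem:distortion}
We have $|a^{D_k^j}|_P\le Cw_k$ for $1\le j\le k$. If $k$ is large and $N_k\le n\le\varphi(N_k)$, then $\Delta(2n)\le2Cn^2$.
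\end{lem}

\begin{proof}
The first claim holds because $\ell(D_k^j)\le w_k$. For the second, suppose that $|a^i|_P\le2n$. Then $\ell(i)\le2Cn$, and this is less than $w_{k+1}$ once $\varphi(N_k)>2C$. So $i$ is the sum of at most $2Cn$ coins, each of absolute value at most $D_k^k=N_k\le n$.
\end{proof}

\subsection{A central extension}

We now transfer the distortion of $\langle a\rangle$ to a central subgroup. Extensions of the following kind are familiar from the study of distortion; see for instance \cite[\S6]{BR}.

Let $P'=P*\langle\iota\rangle$, where $\iota$ has order two, and let $\langle z\rangle$ be infinite cyclic. Define $\wQ$ to be the HNN extension of $P'\times\langle z\rangle$ with stable letter $b$ and relations
\[
bab^{-1}=az,\qquad bzb^{-1}=z .
\]
These relations describe an automorphism of $\langle a,z\rangle\cong\Z^2$. Hence $P'\times\langle z\rangle$ embeds in $\wQ$, and $z$ is a central element of infinite order. Let $Q=\wQ/\langle z\rangle$. This is the HNN extension of $P'$ in which $b$ commutes with $a$. Equivalently,
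\[
Q=Q_0*\langle\iota\rangle,\qquad\textrm{where }Q_0=\langle P,b\mid ab=ba\rangle .
\]
Both $\wQ$ and $Q$ are finitely presented. We mark both by $X\cup\{\iota,b,b^{-1}\}$, and we mark $Q_0$ by $X\cup\{b,b^{-1}\}$. The quotient map sends $B_{\wQ}(n)$ onto $B_Q(n)$.

\begin{lem}\label{lem:upper}
For every $n$ we have $\gamma_{\wQ}(n)\le(n\Delta(2n)+1)\,\gamma_Q(n)$.
\end{lem}

\begin{proof}
Two elements of $B_{\wQ}(n)$ with the same image in $Q$ differ by an element $z^p$ that is represented by a word $W$ of length at most $2n$. It suffices to show that $|p|\le n\Delta(2n)$.

The word $W$ is trivial in $Q$. If it involves $b^{\pm1}$, then by Britton's lemma it contains a subword $b^{\pm1}vb^{\mp1}$, where $v$ is a word over $X\cup\{\iota\}$ representing some power $a^i$ in $P'$. Since $P$ is a retract of $P'$, we have $|a^i|_P\le2n$, so $|i|\le\Delta(2n)$. In $\wQ$ the subword equals $vz^{\pm i}$. Deleting its first and last letters therefore gives a shorter word, still trivial in $Q$, whose value in $\wQ$ differs from that of $W$ by $z^{\pm i}$.

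After at most $n$ such steps we reach a word over $X\cup\{\iota\}$ which is trivial in $Q$. It is then trivial in $P'$, and hence in $\wQ$.
\end{proof}

In the other direction, some elements of $Q_0$ have two geodesic lifts which differ by a large power of $z$. For an integer $D$, let $v$ be a geodesic word for $a^D$ in $P$. The words $vb$ and $bv$ both represent $a^Db$ in $Q_0$. They are geodesics there, because the natural homomorphism $Q_0\to P\times\langle b\rangle$ shows that a word for $a^Db$ needs at least $|a^D|_P$ letters from $X$ and at least one letter $b$. In $\wQ$, on the other hand,
\begin{equation}\label{eq:swap}
bv=vb\,z^D .
\end{equation}

\subsection{Counting syllables}

The purpose of the free factor $\langle\iota\rangle$ is to make such elements occur many times in a typical geodesic. Every $q\in Q$ has a unique normal form
\[
q=g_0\,\iota\,g_1\,\iota\cdots\iota\,g_r,\qquad r\ge0,\quad g_i\in Q_0,\quad g_1,\ldots,g_{r-1}\ne e,
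\]
and $|q|=r+\sum_i|g_i|$. For $g\in Q_0\setminus\{e\}$, let $\#_g(q)$ be the number of indices $0<i<r$ with $g_i=g$.

\begin{lem}\label{lem:syllables}
There is a $c>0$ such that for all large $n$ and all $g\in Q_0\setminus\{e\}$ with $|g|\le c\log n$,
\[
\big|\{q\in B_Q(n):\#_g(q)<\sqrt n\}\big|\le n^{-2}\gamma_Q(n).
\]
\end{lem}

\begin{proof}
Let $R$ be the radius of convergence of $Z(x)=\sum_{h\in Q_0}x^{|h|}$. Since $Q_0$ is infinite, $0<R\le1$. The sizes of the spheres of $Q_0$ are submultiplicative, so by Fekete's lemma the $n$-th sphere has at least $R^{-n}$ elements. Thus $Z(x)\to\infty$ as $x\uparrow R$. The increasing function $F(x)=x(Z(x)-1)$ therefore takes the value $1$ at a unique point $\rho\in(0,R)$.

For $0<x<R$ and $0<y\le1$, the normal form gives
\begin{equation}\label{eq:series}
\sum_{q\in Q}x^{|q|}y^{\#_g(q)}=Z(x)+xZ(x)^2\sum_{i\ge0}\big(F(x)-(1-y)x^{|g|+1}\big)^i .
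\end{equation}
Taking $y=1$, we see that the growth series of $Q$ has radius of convergence $\rho$. By submultiplicativity again,
\begin{equation}\label{eq:fekete}
\gamma_Q(n)\ge\rho^{-n}.
\end{equation}

Let $c=1/(5\log\rho^{-1})$, so that $\rho^{|g|+1}\ge n^{-1/4}$ when $n$ is large and $|g|\le c\log n$. Take $y=1/2$ and $x=\rho\exp(n^{-1/3})$. For large $n$ we have $x<R$, and $F(x)=1+O(n^{-1/3})$ because $F$ is analytic at $\rho$. Hence, for large $n$,
\[
F(x)-\tfrac12x^{|g|+1}\le1-\tfrac14n^{-1/4}.
\]
The sum \eqref{eq:series} is therefore $O(n^{1/4})$, uniformly in $g$. Since $x<1$, each $q\in B_Q(n)$ with $\#_g(q)<\sqrt n$ contributes at least $x^n2^{-\sqrt n}$ to it. So the number of such $q$ is at most
\[
O(n^{1/4})\,2^{\sqrt n}\exp(-n^{2/3})\,\rho^{-n},
\]
and the lemma follows from \eqref{eq:fekete}.
\end{proof}

\begin{lem}\label{lem:lower}
If $k$ is large and $M_k\le n\le\varphi(M_k)$, then
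\[
\gamma_{\wQ}(n)\ge\tfrac12\,n^{k/2}\,\gamma_Q(n).
\]
\end{lem}

\begin{proof}
For $1\le j\le k$, let $v_j$ be a geodesic word for $a^{D_k^j}$ in $P$, and let $h_j=a^{D_k^j}b\in Q_0$. These $k$ elements are distinct and non-trivial, as one sees in $P\times\langle b\rangle$. By lemma \ref{lem:distortion} they have length at most $Cw_k+1$. Since $\log n\ge w_k^2\log2$, this is at most $c\log n$ when $k$ is large. Also $k\le n$. Lemma \ref{lem:syllables} thus shows that at least half of the elements $q\in B_Q(n)$ satisfy $\#_{h_j}(q)\ge\sqrt n$ for every $j$.

Fix such a $q$. Spell it geodesically, syllable by syllable, writing $v_jb$ for each syllable equal to $h_j$. Given integers $0\le c_1,\ldots,c_k\le\sqrt n$, replace $v_jb$ by $bv_j$ in exactly $c_j$ of these syllables, for each $j$. The new word has the same length and still represents $q$. By \eqref{eq:swap}, its value in $\wQ$ has been multiplied by $z^p$, where
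\[
p=c_1D_k+c_2D_k^2+\ldots+c_kD_k^k .
\]
As $c_j\le\sqrt n<D_k$, different choices of the $c_j$ give different values of $p$. So $q$ has at least $(\lfloor\sqrt n\rfloor+1)^k\ge n^{k/2}$ preimages in $B_{\wQ}(n)$.
\end{proof}

\subsection{Completing the construction}

\begin{proof}[Proof of proposition \ref{prop:fp-pair}]
Let $H_1=\wQ$ and $H_2=Q\times\Z^4$, where $\Z^4$ is marked by $\{-1,0,1\}^4$. Both groups are finitely presented, and $\gamma_{H_2}(n)=(2n+1)^4\gamma_Q(n)$. For large $k$, lemma \ref{lem:lower} gives
\[
\frac{\gamma_{H_1}(n)}{\gamma_{H_2}(n)}\ge\frac{n^{k/2}}{2(2n+1)^4}\qquad\textrm{for }M_k\le n\le\varphi(M_k),
\]
while lemmas \ref{lem:distortion} and \ref{lem:upper} give
\[
\frac{\gamma_{H_2}(n)}{\gamma_{H_1}(n)}\ge\frac{(2n+1)^4}{2Cn^3+1}\qquad\textrm{for }N_k\le n\le\varphi(N_k).
\]
Both bounds tend to infinity with $k$, uniformly on these intervals. So the pair is $\varphi$-alternating, with $n_{2k-1}=M_k$ and $n_{2k}=N_k$.
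\end{proof}

\begin{proof}[Proof of theorem \ref{thm:fp} and corollary \ref{cor:fp}]
Repeat the proof of theorem \ref{thm:amenable} with the pair just constructed. The group
\[
A=L\times L\times\wQ\times Q\times\Z^4
\]
is finitely presented, and this proves the theorem.

For the corollary take $\Gamma=\Z$, $\eps=1/4$ and $\varphi(n)=2^n$. The only property of the summation method used in the proof of corollary \ref{cor:amenable} was \eqref{eq:window}. It holds with $N(n)=n^2$ for the Ces\`aro means of order $N$, and for the Abel means with parameter $1-1/N$. It holds with $N(n)=\lceil2^{n/2}\rceil$ for the logarithmic means, whose weights are proportional to $1/i$ for $1\le i\le N$. The same choices of $N(n)$ work when the $i$-th weight is placed at the $i$-th term of a fixed arithmetic progression.
\end{proof}

\end{document}
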